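\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\bm{a}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A local criterion for the Hodge--Riemann relations]{A local criterion for the Hodge--Riemann relations in all degrees and its applications to the Kirchhoff polynomial}
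\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
The theory of completely log-concave (Lorentzian) polynomials reduces the Hodge--Riemann relation at degree one to a signature condition on quadratic derivatives and a connectivity condition.
We extend this criterion to all degrees and any number of variables.
The Artinian Gorenstein algebra of a real homogeneous polynomial satisfies all Hodge--Riemann relations on the positive orthant if and only if its derivatives of even degree satisfy the Hodge signature formula and all its derivatives satisfy a linear condition, which we call higher indecomposability.
The key step is an exact formula for the number of eigenvalues of the wrong sign.
We make the criterion explicit at degree two for all matroids.
We also classify the graphs whose Kirchhoff polynomials satisfy all Hodge--Riemann relations: they are the graphs glued from complete graphs and cycles along vertices and edges.
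\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a real homogeneous polynomial of degree $r$ in $n$ variables, and let $R_F^*=\R[\partial_1,\ldots,\partial_n]/\Ann(F)$ be its Artinian Gorenstein algebra.
For $\ba\in\R_{>0}^n$, put $L_{\ba}=a_1\partial_1+\cdots+a_n\partial_n$.
A basic problem of combinatorial Hodge theory is to decide when the elements $L_{\ba}$ behave like K\"ahler classes.
The \emph{Hodge--Riemann relation at degree $k\le r/2$} requires that
\[
(-1)^k\,\xi^2L_{\ba}^{r-2k}F>0\qquad\text{for all }0\ne\xi\in R_F^k\text{ with }\xi L_{\ba}^{r-2k+1}=0 .
\]
It implies the strong Lefschetz property at degree $k$.

Degree one is well understood.
Nagaoka and Yazawa \cite{NY} proved this relation for the Kirchhoff polynomial of every simple graph, and Murai, Nagaoka, and Yazawa \cite{MNY} proved it for the basis generating function of every matroid.
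Both papers strengthen the log-concavity theorem of Anari, Oveis Gharan, and Vinzant \cite{AGV}.
Log-concavity itself is explained by a local criterion \cite{ALOV,BH}.
If $F$ has nonnegative coefficients, then all its derivatives are log-concave on $\R^n_{>0}$ if and only if the nonzero quadratic derivatives have exactly one positive eigenvalue and the derivatives of larger degree do not split as sums in disjoint sets of variables.

Much less is known at higher degrees.
Maeno and Numata conjectured that the algebra of every matroid has the strong Lefschetz property, and proved this for projective geometries \cite{MN1,MN2}.
The conjecture holds for complete graphs \cite{NW}, but Takahashi \cite{Tak} found graphs on eight vertices for which it fails.
To our knowledge, a higher-degree analogue of the Lorentzian theory has been developed only for polynomials in two variables \cite{MMS}.

Our main theorem gives the local criterion in all degrees.
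Write $h_i(G)=\dim R_G^i$, and write $S^q$ for the space of homogeneous constant-coefficient differential operators of order $q$.
We call a form $G$ of degree $d>q$ \emph{$q$-indecomposable} if every form $G'$ of degree $d-q$ satisfies
\[
\partial_iG'\in S^q\,\partial_iG\ \text{ for all }i\quad\Longrightarrow\quad G'\in S^qG .
\]
For $q=0$, this is the non-splitting condition above.

\begin{theorem}[cf.\ Theorem \ref{thm:criterion} and Corollary \ref{cor:full}]\label{intro:main}
The algebra $R_F^*$ satisfies the Hodge--Riemann relations at all degrees for all $\ba\in\R^n_{>0}$ if and only if every nonzero derivative $G=\partial^\alpha F$, of degree $d$ say, satisfies the following.
\begin{enumerate}
\item If $d$ is even, then the matrix $(\partial^{\beta+\gamma}G)_{|\beta|=|\gamma|=d/2}$ has signature $\sum_i(-1)^ih_i(G)$.
\item $G$ is $q$-indecomposable for every $q\geq0$ with $2q+2<d$.
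\end{enumerate}
\end{theorem}

Neither condition involves $\ba$, and both are finite problems of linear algebra.
Theorem \ref{thm:criterion} also treats the relations up to a given degree $k$; the case $k=1$ is the criterion of \cite{ALOV,BH} in the strict form of \cite{MNY}.

The theorem follows from an exact count (Theorem \ref{thm:count}).
Let $k<r/2$, and suppose that the relations hold for $F$ at degree $k-1$ and for its first and second derivatives up to degree $k$.
Then the number of eigenvalues of the wrong sign at degree $k$ is the dimension of the obstruction to $(k-1)$-indecomposability.

Several parts of this picture have precedents.
Deducing the Lefschetz property from the Hodge--Riemann relations of the derivatives is an argument of McMullen \cite{McM}; see also \cite{AHK}.
The necessity of condition (2) is a case of the purity theorem of \cite{CKS,KK}.
The operator in our proof is modelled on the degree-one arguments of \cite{Opp,SvH,ALOV}.
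Those arguments end with the Perron--Frobenius theorem, which is not available at higher degrees.
We replace it by the observation that certain differences are automatically primitive for the second derivatives of $F$.
This gives the sufficiency of (1) and (2), which in the usual proofs of the Hodge--Riemann relations is replaced by a deformation to a case that is already known.

For matroids we obtain a combinatorial form of the criterion at degree two (Theorem \ref{thm:matroid}).
For graphs, we determine exactly when the theorem of \cite{NY} extends to higher degrees.

\begin{theorem}[cf.\ Theorem \ref{thm:graph}]
For a connected simple graph $\Gamma$ with Kirchhoff polynomial $F_\Gamma$, the following are equivalent.
\begin{enumerate}
\item $R^*_{F_\Gamma}$ satisfies the Hodge--Riemann relations at all degrees for all positive $\ba$.
\item $R^*_{F_\Gamma}$ satisfies the Hodge--Riemann relation at degree two for all positive $\ba$.
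\item No two non-adjacent vertices are joined by three internally disjoint paths.
\item $\Gamma$ is obtained from complete graphs and cycles by gluing along vertices and edges.
\end{enumerate}
\end{theorem}

In particular, the Maeno--Numata conjecture holds for all outerplanar graphs.
We do not decide which of the remaining graphs have the strong Lefschetz property for a general linear form.

Section \ref{sec:poly} contains the criterion and its proof.
Section \ref{sec:matroid} treats matroids, and Section \ref{sec:graph} treats Kirchhoff polynomials.
In Section \ref{sec:app}, we apply the criterion to sparse paving matroids and to Chow rings of fans.

\section{Homogeneous polynomials}\label{sec:poly}

\subsection{Artinian Gorenstein algebras}

Let $S=\bigoplus_qS^q=\R[\partial_1,\ldots,\partial_n]$ act on $\R[x_1,\ldots,x_n]$ by differentiation.
For a nonzero form $F$ of degree $r$, put
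\[
R_F^*=S/\Ann(F),\qquad h_i(F)=\dim R_F^i,\qquad [\xi]=\xi F\quad(\xi\in R^r_F).
\]
The pairings $R_F^k\times R_F^{r-k}\to\R$, $(\xi,\eta)\mapsto[\xi\eta]$, are non-degenerate.
If $v\in S$ is homogeneous and $vF\neq0$, then $R^*_{vF}=R_F^*/\Ann(v)$, and its top-degree functional is $\xi\mapsto[v\xi]$.
The algebra of the zero polynomial is zero.

\begin{definition}[Hodge--Riemann relation]
For $L\in R^1_F$ and $0\le k\le r/2$, put
\[
Q^k_L(\xi,\eta)=[\xi\eta L^{r-2k}]\quad(\xi,\eta\in R_F^k),\qquad
P^k_L=\{\xi\in R_F^k\mid \xi L^{r-2k+1}=0\}.
\]
Elements of $P^k_L$ are called \emph{primitive}.
We say that $L$ has the \emph{strong Lefschetz property at degree $k$} if $Q_L^k$ is non-degenerate.
We say that $L$ satisfies the \emph{Hodge--Riemann relation at degree $k$} if $(-1)^kQ^k_L$ is positive definite on $P^k_L$.
Both conditions are regarded as vacuous if $k>r/2$ or $F=0$.
We say that $F$ \emph{satisfies $\HR_k$} if $L_{\ba}$ satisfies the relation at degree $k$ for every $\ba\in\R^n_{>0}$, and that $F$ \emph{satisfies $\HR$} if it satisfies $\HR_k$ for all $k$.
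\end{definition}

The radical of $Q^k_L$ lies in $P_L^k$, so the Hodge--Riemann relation at degree $k$ implies the strong Lefschetz property at degree $k$.
If $1\le k\le r/2$ and $L$ has the strong Lefschetz property at degree $k-1$, then
\begin{equation}\label{eq:lef}
R_F^k=LR_F^{k-1}\oplus P^k_L .
\end{equation}
This decomposition is orthogonal for $Q_L^k$, and $L$ is an isometry from $(R_F^{k-1},Q_L^{k-1})$ onto the first summand.

\begin{definition}[Signature formula]
Let $r=2j$, and put $\Cat(F)=(\partial^{\beta+\gamma}F)_{|\beta|=|\gamma|=j}$.
We say that $F$ satisfies the \emph{signature formula} if
\[
\sign\Cat(F)=\sum_{i=0}^r(-1)^ih_i(F),
\]
where $\sign$ is the number of positive eigenvalues minus the number of negative ones.
\end{definition}

The matrix $\Cat(F)$ represents the Poincar\'e pairing of $R_F^j$ on a spanning set, so its rank is $h_j$.
Since $h_i=h_{r-i}$, the signature formula says that $(-1)^j\Cat(F)$ has exactly
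\begin{equation}\label{eq:nu}
\nu(F)=\sum_{0\le i<j,\ j-i\text{ odd}}(h_i-h_{i-1})
\end{equation}
negative eigenvalues, where $h_{-1}=0$.
For $r=0$ it says that $F>0$.

\begin{lemma}\label{lem:middle}
Let $r=2j$, and suppose that $L$ satisfies the Hodge--Riemann relations at all degrees less than $j$.
Then $Q_L^j$ is non-degenerate on $P^j_L$, and $L$ satisfies the relation at degree $j$ if and only if $F$ satisfies the signature formula.
\end{lemma}

\begin{proof}
The form $Q^j_L$ is the Poincar\'e pairing.
By \eqref{eq:lef}, we have an orthogonal decomposition $R_F^j=\bigoplus_{i\le j}L^{j-i}P^i_L$.
The summands with $i<j$ contribute exactly $\nu(F)$ negative eigenvalues to $(-1)^jQ_L^j$.
\end{proof}

We quote two standard facts.
Neither is used in the proof of Theorem \ref{thm:criterion}.

\begin{theorem}\label{thm:standard}
\begin{enumerate}
\item \textup{(\cite[Section 7]{AHK})} If $F$ and $G$ are forms in disjoint sets of variables that satisfy $\HR$, then $FG$ satisfies $\HR$.
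\item \textup{(Descent lemma, \cite{CKS,KK}; see also \cite[Theorem 3.2]{Cat})} If $F$ satisfies $\HR$ and $v\in S^1$ has nonnegative coefficients, then $vF$ satisfies $\HR$.
\end{enumerate}
\end{theorem}

\subsection{Higher indecomposability}

\begin{definition}
For $0\le q<r$, let $Z^q(F)$ be the space of forms $G$ of degree $r-q$ such that $\partial_iG\in S^q\partial_iF$ for every $i$.
It contains $S^qF$, and we put
\[
\delta_q(F)=\dim Z^q(F)/S^qF .
\]
We say that $F$ is \emph{$q$-indecomposable} if $\delta_q(F)=0$.
\end{definition}

Call a family $(\beta_i)\in\bigoplus_iR^q_{\partial_iF}$ \emph{compatible} if $\beta_i$ and $\beta_j$ have the same image in $R^q_{\partial_i\partial_jF}$ for all $i\ne j$.
Every element of $R^q_F$ gives a compatible family.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item The number $\delta_q(F)$ is the dimension of the space of compatible families modulo those coming from $R_F^q$.
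\item If the ideal $\Ann(F)$ is generated by monomials and by forms of degree less than $r-q$, then $\delta_q(F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A family is compatible exactly when the one-form $\sum_i(\beta_i\partial_iF)\,dx_i$ is closed.
It is then $dG$ for a unique $G\in Z^q(F)$, and every element of $Z^q(F)$ arises once in this way.
The families coming from $R^q_F$ correspond to $S^qF$.

(2) By assumption, the part of $\Ann(F)$ of degree $r-q$ is spanned by elements of the form $\partial_ip$ that lie in $\Ann(F)$.
If $\partial_iG=\beta_i\partial_iF$, then $\partial_ipG=\beta_i\partial_ipF=0$.
Thus every $G\in Z^q(F)$ is killed by this part of $\Ann(F)$, and so lies in $S^qF$ by linear duality.
\end{proof}

By (1), the number $\delta_0(F)+1$ counts the connected components of the graph on $\{i\mid\partial_iF\neq0\}$ in which $i$ and $j$ are adjacent when $\partial_i\partial_jF\ne0$.

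\subsection{The number of eigenvalues of the wrong sign}

The following theorem is the core of the paper.
It concerns a single linear form.

\begin{theorem}\label{thm:count}
Let $F$ be a nonzero form of degree $r$, let $1\le k<r/2$, and let $L=L_{\ba}$ with $\ba\in\R^n_{>0}$.
Assume that
\begin{enumerate}
\item[(A)] $L$ has the strong Lefschetz property at degree $k-1$ on $R_F^*$;
\item[(B)] $L$ satisfies the Hodge--Riemann relations at degrees $k-1$ and $k$ on $R^*_{\partial_iF}$ for every $i$;
\item[(C)] $L$ satisfies the Hodge--Riemann relation at degree $k-1$ on $R^*_{\partial_i\partial_jF}$ for all $i\ne j$.
\end{enumerate}
Then the restriction of $(-1)^kQ^k_L$ to $P^k_L$ is non-degenerate and has exactly $\delta_{k-1}(F)$ negative eigenvalues.
\end{theorem}

\begin{proof}
Put $y_i=a_i\partial_i$, so that $L=\sum_iy_i$.
Write $R=R_F^*$, $R_i=R/\Ann(y_i)$, and $R_{ij}=R/\Ann(y_iy_j)$.
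Put $m=r-2k\geq1$ and $P=P^k_L$, and let $b$ be the restriction of $(-1)^kQ^k_L$ to $P$.

\smallskip
\emph{Step 1: two semi-definite forms.}
Let $\xi\in P$, so that $\xi L^{m+1}=0$.
By (B) and \eqref{eq:lef}, there is a unique decomposition
\[
\xi=\xi_i+L\beta_i\quad\text{in }R_i^k,\qquad y_i\xi_iL^m=0,\qquad \beta_i\in R_i^{k-1}.
\]
Multiplying by $y_iL^m$ gives
\begin{equation}\label{eq:beta}
y_i\beta_iL^{m+1}=y_i\xi L^m .
\end{equation}
Hence $y_i\beta_iL^{m+2}=0$.
Thus both $\xi_i$ and $\beta_i$ are primitive in $R_i$.
For a second element $\xi'\in P$ with components $\xi_i',\beta_i'$, define
\[
u(\xi,\xi')=(-1)^k\sum_i[y_i\xi_i\xi_i'L^{m-1}],\qquad
v(\xi,\xi')=(-1)^{k-1}\sum_i[y_i\beta_i\beta_i'L^{m+1}].
\]
By (B), the forms $u$ and $v$ are positive semi-definite.
Their sum is positive definite.
Indeed, if $(u+v)(\xi,\xi)=0$, then $y_i\xi=0$ for all $i$, so the form $\xi F$ of degree $r-k>0$ has zero gradient, and $\xi=0$.
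Expanding one factor $L=\sum_iy_i$ in $[\xi\xi'L^m]$, we obtain
\begin{equation}\label{eq:buv}
b=u-v .
\end{equation}

\smallskip
\emph{Step 2: a self-adjoint operator.}
Define $T\xi=\sum_iy_i\beta_i\in R^k$.
Summing \eqref{eq:beta} over $i$ gives $(T\xi)L^{m+1}=\xi L^{m+1}=0$, so $T$ is an endomorphism of $P$.
Applying \eqref{eq:beta} to $\xi'$ gives
\begin{equation}\label{eq:T}
b(T\xi,\xi')=(-1)^k\sum_i[\beta_i\,y_i\xi'L^m]=-v(\xi,\xi').
\end{equation}
Hence $T$ is self-adjoint for $b$, and
\[
(u+v)(\xi,\xi')=b\big((1-2T)\xi,\xi'\big).
\]
It follows that $b$ is non-degenerate and that $T$ is also self-adjoint for the positive definite form $u+v$.
Therefore $T$ is diagonalizable over $\R$, and its eigenspaces are orthogonal for $b$.

\smallskip
\emph{Step 3: the spectrum of $T$.}
For $i\neq j$, equation \eqref{eq:beta} shows that
\[
y_iy_j\beta_iL^{m+1}=y_iy_j\xi L^m=y_iy_j\beta_jL^{m+1}.
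\]
So $\beta_i-\beta_j$ is primitive in $R^{k-1}_{ij}$.
By (C),
\[
w(\xi):=(-1)^{k-1}\sum_{i<j}[y_iy_j(\beta_i-\beta_j)^2L^m]\geq0,
\]
with equality if and only if $(\beta_i)$ is compatible.
Lagrange's identity
\[
\sum_{i<j}y_iy_j(\beta_i-\beta_j)^2=L\sum_iy_i\beta_i^2-\Big(\sum_iy_i\beta_i\Big)^2
\]
gives
\begin{equation}\label{eq:w}
w(\xi)=v(\xi,\xi)+b(T\xi,T\xi).
\end{equation}
Now let $T\xi=\lambda\xi$ with $\xi\ne0$, and put $c=b(\xi,\xi)$.
From \eqref{eq:T}, \eqref{eq:buv}, and \eqref{eq:w}, we get
\[
v(\xi,\xi)=-\lambda c,\qquad u(\xi,\xi)=(1-\lambda)c,\qquad w(\xi)=-\lambda\,u(\xi,\xi).
\]
In particular, $(1-2\lambda)c=(u+v)(\xi,\xi)>0$.
If $\lambda\le0$, then $c>0$.
If $\lambda>0$, then the last equation forces $u(\xi,\xi)=w(\xi)=0$, and hence $\lambda=1$ and $c<0$.

Thus $b$ has exactly $\dim\Ker(T-1)$ negative eigenvalues.
Moreover, the family $(\beta_i)$ of every $\xi\in\Ker(T-1)$ is compatible.

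\smallskip
\emph{Step 4: the eigenvalue one.}
Let $Z\subseteq\bigoplus_iR_i^{k-1}$ be the space of compatible families, and define
\[
\mu:Z\to R^k,\qquad \mu(\gamma)=\sum_iy_i\gamma_i .
\]
Compatibility gives $y_j\mu(\gamma)=y_jL\gamma_j$, that is,
\begin{equation}\label{eq:mu}
\mu(\gamma)=L\gamma_j\quad\text{in }R_j\text{ for every }j.
\end{equation}
Since $L$ is injective on $R_j^{k-1}$ by (B), the map $\mu$ is injective.
It sends the families coming from $R^{k-1}$ onto $LR^{k-1}$.
By (A) and \eqref{eq:lef},
\[
\mu(Z)=LR^{k-1}\oplus(\mu(Z)\cap P),
\]
so $\dim(\mu(Z)\cap P)=\delta_{k-1}(F)$ by Lemma \ref{lem:delta}.

It remains to show that $\mu(Z)\cap P=\Ker(T-1)$.
If $\xi=\mu(\gamma)\in P$, then \eqref{eq:mu} and the uniqueness in Step 1 give $\beta_j=\gamma_j$ for all $j$, so $T\xi=\xi$.
Conversely, if $T\xi=\xi$, then $(\beta_i)\in Z$ by Step 3, and $\xi=\mu((\beta_i))$.
\end{proof}

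\subsection{The local criterion}

By a \emph{derivative} of $F$ we mean a nonzero polynomial $\partial^\alpha F$, where $\alpha=0$ is allowed.

\begin{theorem}[Main result]\label{thm:criterion}
For a nonzero real form $F$ and an integer $k\geq0$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every derivative of $F$ satisfies $\HR_j$ for all $j\le k$.
\item[(b)] There is one $\ba\in\R^n_{>0}$ such that $L_{\ba}$ satisfies the Hodge--Riemann relations at all degrees $j\le k$ for every derivative of $F$.
\item[(c)] Every derivative of even degree at most $2k$ satisfies the signature formula, and every derivative of degree $d$ is $q$-indecomposable whenever $0\le q<k$ and $2q+2<d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b).
Assume (b).
The signature formulas follow from Lemma \ref{lem:middle}.
The indecomposability conditions follow from Theorem \ref{thm:count}, applied to each derivative at degree $q+1$.

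Assume (c), and fix $\ba\in\R^n_{>0}$.
The signature formula in degree zero says that the coefficients of $F$ are nonnegative.
Hence $L_{\ba}^dG=d!\,G(\ba)>0$ for every derivative $G$ of degree $d$, which is the relation at degree zero.

We prove the relation at degree $j\le\min(k,d/2)$ for $G$ by induction on $d$ and, for fixed $d$, on $j$.
If $2j=d$, it follows from Lemma \ref{lem:middle}.
If $0<2j<d$, the induction hypotheses give (A), (B), and (C) of Theorem \ref{thm:count} for $G$ at degree $j$.
Since $\delta_{j-1}(G)=0$, the form $(-1)^jQ^j_{L_{\ba}}$ is positive definite on the primitive part.
\end{proof}

\begin{corollary}\label{cor:full}
Theorem \ref{intro:main} holds.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:standard} (2), the form $F$ satisfies $\HR$ if and only if all its derivatives do.
Apply Theorem \ref{thm:criterion} with $k=\lfloor r/2\rfloor$.
\end{proof}

\begin{remark}
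Condition (c) asks for polynomially many ranks and signatures of matrices of size polynomial in $\binom{n+r}{r}$.
So, for rational $F$, the property $\HR$ can be decided in time polynomial in this number and in the bit size of the coefficients.
In contrast, deciding log-concavity alone is coNP-hard in fixed degree \cite{Chin}.
\end{remark}

\section{Matroids}\label{sec:matroid}

For a matroid $M$ of rank $r$, let $F_M=\sum_B\prod_{e\in B}x_e$ be the sum over its bases, and write $R^*_M=R^*_{F_M}$.
We say that $M$ satisfies $\HR_k$ or $\HR$ if $F_M$ does.
The derivatives of $F_M$ are the polynomials $F_{M/I}$ for independent sets $I$.
Passing to the simplification changes neither the algebra nor the cone of elements $L_{\ba}$.
We therefore simplify all contractions.
Flats of ranks one, two, and three are called points, lines, and planes.

\begin{theorem}[\cite{MNY}; \cite{NY} for graphs]\label{thm:MNY}
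Every matroid satisfies $\HR_0$ and $\HR_1$.
If $M$ is simple of rank at least two, then the elements $\partial_e$ form a basis of $R^1_M$.
\end{theorem}

\begin{proposition}\label{prop:operations}
The class of matroids satisfying $\HR$ contains the uniform matroids and the matroids of rank at most three.
It is closed under contractions, direct sums, and parallel connections along non-loops.
\end{proposition}

\begin{proof}
Rank at most three is covered by Theorem \ref{thm:MNY}, and contractions and direct sums by Theorem \ref{thm:standard}.
The polynomial of a uniform matroid is a positive multiple of $(\sum_i\partial_i)^{n-r}(x_1\cdots x_n)$, so Theorem \ref{thm:standard} applies again.

Let $M$ be the parallel connection of $M_1$ and $M_2$ along $p$, and write $F_{M_i}=A_i+x_{p_i}B_i$, where $p_i$ is the copy of $p$ in $M_i$.
Then
\[
(\partial_{p_1}+\partial_{p_2})(F_{M_1}F_{M_2})=A_1B_2+B_1A_2+(x_{p_1}+x_{p_2})B_1B_2 .
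\]
The right-hand side is $F_M$ with $x_p=x_{p_1}+x_{p_2}$.
So Theorem \ref{thm:standard} applies once more.
\end{proof}

We now make the criterion explicit at degree two.

\begin{definition}
Let $M$ be a simple matroid.
If $M$ has rank four, its \emph{skew matrix} has rows and columns indexed by the lines; an entry is $1$ if the two lines together span $M$, and $0$ otherwise.
In any rank, a real function $s$ on the lines is \emph{balanced} if
\begin{enumerate}
\item $\sum_{\ell\ni p}s(\ell)=0$ for every point $p$, and
\item for every plane $\Pi$, the sum $\sum_{p\in\ell\subset\Pi}s(\ell)$ is the same for all points $p\in\Pi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:balanced}
If $M$ is simple of rank at least five, then $\delta_1(F_M)$ is the dimension of the space of balanced functions.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:MNY}, the space $R^1_{M/p}$ has a basis indexed by the lines through $p$.
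Likewise, $R^1_{M/\ell}$ has a basis indexed by the planes containing $\ell$.
For $p\in\ell$, the quotient map sends $\ell$ to zero and any other line $\ell'$ to $\ell\vee\ell'$.
Thus a family $\beta_p=(\beta_p(\ell))_{\ell\ni p}$ is compatible if and only if, for each line $\ell$ and plane $\Pi\supset\ell$, the number
\begin{equation}\label{eq:compat}
\sum_{p\in\ell'\subset\Pi}\beta_p(\ell')-\beta_p(\ell)
\end{equation}
does not depend on $p\in\ell$.

Put $t_p=\sum_{\ell\ni p}\beta_p(\ell)$.
The family coming from $\sum_pc_p\partial_p$ has $t_p=\sum_{p'\ne p}c_{p'}$, and this linear map $c\mapsto t$ is bijective.
So each class modulo $R_M^1$ has a unique representative with all $t_p=0$.
For such a family, summing \eqref{eq:compat} over $\Pi$ shows that $\beta_p(\ell)$ does not depend on $p\in\ell$.
Call it $s(\ell)$.
Then $t_p=0$ is condition (1), and compatibility is condition (2).
Now apply Lemma \ref{lem:delta}.
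\end{proof}

\begin{lemma}\label{lem:contract}
Let $M$ be simple of rank $r\geq5$.
Suppose that $Q^2_{L_{\ba}}$ is positive semi-definite on $P^2_{L_{\ba}}$ for every positive $\ba$.
Then the same holds for $M/e$, for every element $e$.
\end{lemma}

\begin{proof}
Fix $L=L_{\ba}$ and $\xi\in R^2_M$ with $\partial_e\xi L^{r-4}=0$.
We must show that $[\partial_e\xi^2L^{r-5}]\ge0$.
Put $L_t=L+t\partial_e$ for $t\geq0$.
Since $\partial_e^2=0$ in $R_M^*$, we have $\xi L_t^{r-3}=\xi L^{r-3}$.

By Theorem \ref{thm:MNY}, the form $q_t=-Q^1_{L_t}$ is non-degenerate with one negative eigenvalue.
The vector $\partial_e$ is isotropic, and its orthogonal complement
\[
W=\{\gamma\in R_M^1\mid[\gamma\partial_eL^{r-2}]=0\}
\]
does not depend on $t$.
Hence $q_t$ is positive semi-definite on $W$.
For $\gamma\in W$, the relation at degree one for $M/e$ gives
\[
q_t(\gamma,\gamma)-q_0(\gamma,\gamma)=-(r-2)t\,[\partial_e\gamma^2L^{r-3}]\geq0 .
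\]

Define $\beta_t\in R^1_M$ by $\beta_tL_t^{r-2}=\xi L^{r-3}$.
Then $\beta_t\in W$ and $q_t(\beta_t,\beta_t)=q_0(\beta_t,\beta_0)$.
The Cauchy--Schwarz inequality for $q_0$ and the inequality $q_0\le q_t$ on $W$ give $q_t(\beta_t,\beta_t)\le q_0(\beta_0,\beta_0)$.
Since $\xi-L_t\beta_t$ is primitive for $L_t$, our assumption gives
\[
0\le[\xi^2L_t^{r-4}]+q_t(\beta_t,\beta_t)\le[\xi^2L^{r-4}]+(r-4)t\,[\partial_e\xi^2L^{r-5}]+q_0(\beta_0,\beta_0).
\]
Divide by $t$ and let $t\to\infty$.
\end{proof}

\begin{theorem}\label{thm:matroid}
For a simple matroid $M$ of rank at least four, the following are equivalent.
\begin{enumerate}
\item $M$ satisfies $\HR_2$.
\item $Q^2_{L_{\ba}}$ is positive semi-definite on $P^2_{L_{\ba}}$ for every positive $\ba$.
\item Let $N$ be any contraction of $M$, possibly $M$ itself. If $N$ has rank four and $n'$ points, then its skew matrix has exactly $n'-1$ negative eigenvalues. If $N$ has rank at least five, then it has no nonzero balanced function.
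\end{enumerate}
If these hold, then every contraction of $M$ satisfies $\HR_2$.
\end{theorem}

\begin{proof}
Let $N$ have rank at least four, and suppose that its proper contractions satisfy $\HR_2$.
We claim that $Q^2_{L_{\ba}}$ is non-degenerate on $P^2_{L_{\ba}}$ for every positive $\ba$, and that it is positive definite there if and only if $N$ satisfies the condition imposed on it in (3).

In rank four, $\Cat(F_N)$ is obtained from the skew matrix by repeating rows and columns and adding zero ones, and $\nu(F_N)=n'-1$.
So the claim is Lemma \ref{lem:middle}.
In higher rank, it follows from Theorem \ref{thm:count} with $k=2$, Theorem \ref{thm:MNY}, and Lemma \ref{lem:balanced}.

By the claim and induction on the rank, (3) implies $\HR_2$ for all contractions, and in particular (1).
Clearly (1) implies (2).
If (2) holds, then it holds for all contractions of rank at least four by Lemma \ref{lem:contract}.
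By the claim and induction, each of them satisfies $\HR_2$ and the condition in (3).
\end{proof}

At degree one, indecomposability is automatic for matroids.
The next example shows that this is no longer so at degree two.

\begin{example}
Binary projective geometries satisfy (3).
Indeed, the skew matrix of $PG(3,2)$ has eigenvalues $16$, $2$, $-4$ with multiplicities $1$, $20$, $14$.
In higher rank, a balanced function is constant on each Fano plane, because the incidence matrix of that plane is invertible; hence it is constant, and so zero.

Now let $M=AG(m,2)$ with $m\geq4$.
Its proper contractions are binary projective geometries, so they satisfy $\HR_2$.
In a plane of $M$, condition (2) in the definition of a balanced function says that parallel lines have equal values.
Thus the balanced functions are $s(\{p,p'\})=\varphi(p+p')$, where $\varphi$ is a function on $\mathbb{F}_2^m\setminus\{0\}$ with sum zero.
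By Theorem \ref{thm:count}, the form $Q^2_{L_{\ba}}$ has exactly $2^m-2$ negative eigenvalues on $P^2_{L_{\ba}}$, for every positive $\ba$.
In particular, $\HR_2$ cannot be tested on contractions of bounded rank.
\end{example}

\section{Kirchhoff polynomials}\label{sec:graph}

The Kirchhoff polynomial $F_\Gamma$ of a connected graph $\Gamma$ with $r+1$ vertices is the basis generating function of its graphic matroid.
Write $R_\Gamma^*=R^*_{F_\Gamma}$.

\begin{theorem}\label{thm:graph}
For a connected simple graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $F_\Gamma$ satisfies $\HR$.
\item $F_\Gamma$ satisfies $\HR_2$.
\item No two non-adjacent vertices of $\Gamma$ are joined by three internally disjoint paths.
\item $\Gamma$ is obtained from complete graphs and cycles by repeatedly gluing two graphs along one vertex or one edge.
\end{enumerate}
\end{theorem}

The equivalence of (3) and (4) is due to Cicalese and Milani\v{c} \cite{CM}.
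We include a proof of the direction that we need.

We begin with complete graphs.
As observed in \cite{NY}, the reduced Laplacian identifies the edge weights of $K_{r+1}$ with the real symmetric $r\times r$ matrices, and $F_{K_{r+1}}$ with the determinant.
The following lemma is classical in substance; compare \cite{LL,NW}.

\begin{lemma}\label{lem:complete}
Every $L\in R^1_{K_{r+1}}$ whose reduced Laplacian is positive definite satisfies the Hodge--Riemann relations at all degrees.
In particular, $F_{K_{r+1}}$ satisfies $\HR$.
\end{lemma}

\begin{proof}
For a real symmetric matrix $A$, put $\omega_A=\sqrt{-1}\sum A_{ij}\,dz_i\wedge d\bar z_j$.
Let $\calA$ be the real algebra of constant forms on $\mathbb{C}^r$ generated by the $\omega_A$, with the normalization $\int\omega_A^r=r!\det A$.
The dual Lefschetz operator $\Lambda$ of $\omega_I$ satisfies $[\Lambda,\omega_A]=\tr A-D_A$, where $D_A$ is the derivation that acts by $A$ on both the $dz_i$ and the $d\bar z_i$.
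Since $D_A\omega_B=\omega_{AB+BA}$, the algebra $\calA$ is stable under $\Lambda$.
Hence it contains the primitive components of its elements.

The Hodge--Riemann relations for constant forms \cite[Section 1.2]{Huy} therefore restrict to $\calA$.
In particular, $\calA$ satisfies Poincar\'e duality, so it is $R^*_{K_{r+1}}$.
This proves the lemma for the identity matrix, and the action $A\mapsto gAg^T$ of $GL_r(\R)$ gives the general case.
\end{proof}

The obstruction comes from a missing edge whose product with $L$ can be expressed through the existing edges.

\begin{lemma}\label{lem:obstruction}
Let $\Gamma$ be a simple graph with at least five vertices.
Suppose that two non-adjacent vertices $s,t$ are both adjacent to all other vertices.
Then, for every positive $\ba$, the form $Q^2_{L_{\ba}}$ takes a negative value on $P^2_{L_{\ba}}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $r+1$ vertices and $n$ edges.
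Let $B^*\subseteq R^*_{K_{r+1}}$ be the subalgebra generated by the edges of $\Gamma$.
Setting the other variables to zero gives a surjection $B^*\to R^*_\Gamma$ that preserves the top-degree functional.
Put $L=L_{\ba}\in B^1$.
Its reduced Laplacian is positive definite because $\Gamma$ is connected.

We use two relations in $R^2_{K_{r+1}}$.
First, the product of two edges of a triangle $ijk$ does not depend on the choice of the two edges; call it $\tau_{ijk}$.
Second, for any four vertices,
\begin{equation}\label{eq:K4}
\partial_{st}\partial_{ij}+\partial_{si}\partial_{tj}+\partial_{sj}\partial_{ti}
=\tau_{sti}+\tau_{stj}+\tau_{sij}+\tau_{tij}.
\end{equation}
To check this, apply both sides to $F_{K_{r+1}}$ and compare coefficients.
Both coefficients of a monomial vanish unless it is a forest with three components, each meeting $\{s,t,i,j\}$.
In that case both are $2$.

The first relation gives $\partial_{st}\partial_{si}=\partial_{st}\partial_{ti}=\partial_{si}\partial_{ti}\in B^2$.
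For an edge $ij$ of $\Gamma$ disjoint from $\{s,t\}$, equation \eqref{eq:K4} gives $\partial_{st}\partial_{ij}\in B^2$.
Hence $LW\subseteq B^2$, where $W=B^1\oplus\R\partial_{st}$ has dimension $n+1$.

By Lemma \ref{lem:complete}, the form $Q^1_L$ is negative definite on the $n$-dimensional space $W\cap P^1_L$.
Since $Q^2_L(Lw,Lw)=Q^1_L(w,w)$, the form $Q^2_L$ has at least $n$ negative eigenvalues on $B^2$, and therefore on $R^2_\Gamma$.
Only $n-1$ of them come from $LR^1_\Gamma$, by Theorem \ref{thm:MNY}.
The lemma follows from \eqref{eq:lef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
(4)$\Rightarrow$(1).
Complete graphs are covered by Lemma \ref{lem:complete}, and the matroid of a cycle is uniform.
The two gluings are direct sum and parallel connection, so Proposition \ref{prop:operations} applies.

(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3).
Suppose that non-adjacent vertices $s,t$ are joined by three internally disjoint paths.
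If a component of $\Gamma-\{s,t\}$ meets these paths, partition it into connected sets, each containing the interior of exactly one path, and contract each set.
If another component is adjacent to both $s$ and $t$, contract it to one vertex.
Contract each remaining component into the unique vertex of $\{s,t\}$ to which it is adjacent.
After simplification, we obtain a graph as in Lemma \ref{lem:obstruction}.
It does not satisfy $\HR_2$, so neither does $\Gamma$, by Theorem \ref{thm:matroid}.

(3)$\Rightarrow$(4).
Condition (3) passes to induced subgraphs.
By induction, we may assume that $\Gamma$ is not complete and has no cut consisting of one vertex or of two adjacent vertices.
By Menger's theorem, $\Gamma$ has a cut of size two.
For any such cut $\{s,t\}$, each component of $\Gamma-\{s,t\}$ is adjacent to both $s$ and $t$.
By (3), there are exactly two components.
It suffices to show that, for each such component $C$, the set $C\cup\{s,t\}$ induces a path from $s$ to $t$, for then $\Gamma$ is a cycle.

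We argue by induction on $|C|$.
The other component provides one path from $s$ to $t$.
So, by (3) and Menger's theorem, some $z\in C$ separates $s$ from $t$ in $C\cup\{s,t\}$.
Each component $D$ of $C-z$ is adjacent to $z$ and to exactly one of $s,t$.
If $D$ is adjacent to $s$, then $\{s,z\}$ is a cut of $\Gamma$.
In that case $s$ and $z$ are non-adjacent, $D$ is the only component of $C-z$ adjacent to $s$, and $D\cup\{s,z\}$ induces a path by induction.
If no component of $C-z$ is adjacent to $s$, then $sz$ is an edge.
The same holds for $t$, which proves the claim.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The strong Lefschetz property of the algebras associated to matroids}

An outerplanar graph contains no subdivision of $K_{2,3}$.
So Theorem \ref{thm:graph} has the following consequence.

\begin{corollary}
If $\Gamma$ is glued from complete graphs and cycles along vertices and edges, and in particular if $\Gamma$ is connected and outerplanar, then every $L_{\ba}$ with positive $\ba$ has the strong Lefschetz property at all degrees on $R^*_\Gamma$.
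\end{corollary}

Our criterion also proves Hodge--Riemann relations when no representation of the matroid is available.

\begin{theorem}\label{thm:sparse}
Let $k\geq1$, and let $M$ be a matroid of rank $r$ on more than $r$ elements.
Suppose that $|H\setminus H'|>k$ for any two distinct dependent sets $H,H'$ of size $r$.
Then $M$ satisfies $\HR_j$ for all $j\le k$.
In particular, if $k\geq\lfloor r/2\rfloor$, then the Maeno--Numata conjecture holds for $M$.
\end{theorem}

\begin{proof}
We verify Theorem \ref{thm:criterion} (c).
The coefficients of $F_M$ are nonnegative.
A derivative of degree $d\geq1$ has the form
\[
G=e_d-\sum_{H\in\calH}x^H,\qquad |H\cap H'|<d-k\quad(H\neq H'\in\calH),
\]
where $e_d$ is the elementary symmetric polynomial in $N>d$ variables and $\calH$ is a family of $d$-subsets.
Give polynomials and operators the Euclidean norm of their coefficients.
For $N\geq2q$, the disjointness matrix $K_{N,q}$ of the $q$-subsets of an $N$-set has the eigenvalues
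\begin{equation}\label{eq:kneser}
(-1)^i\binom{N-q-i}{q-i}\quad\text{with multiplicity}\quad\binom Ni-\binom N{i-1}\qquad(0\le i\le q);
\end{equation}
see \cite[Section 9.4]{GR}.

\emph{The Hilbert function.}
Let $q<k$ and $2q<d$.
We claim that no nonzero squarefree operator $\xi$ of degree $q$ kills $G$.
Differentiating in $d-2q-1$ variables outside one monomial of $\xi$, and dropping the terms of $\xi$ that involve them, we may assume $d=2q+1$.
Then every set of size at least $q$ lies in at most one $H$, so $\|\xi\sum_Hx^H\|\le\|\xi\|$.
On the other hand, the eigenvalues of $K_{N-1,q}$ have absolute value at least one.
Therefore
\[
(q+1)\|\xi e_d\|^2=\sum_i\|\xi\partial_ie_d\|^2\geq(N-q)\|\xi\|^2>(q+1)\|\xi\|^2 .
\]
This proves the claim, and so $h_q(G)=\binom Nq$.

\emph{Indecomposability.}
Let $q<k$ and $2q+2<d$.
By the claim, $R^q_{\partial_iG}$ and $R^q_{\partial_i\partial_jG}$ have as bases the $q$-subsets avoiding $i$ and $\{i,j\}$, respectively.
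In a compatible family, the coefficient of a $q$-subset $J$ in $\beta_i$ is therefore independent of $i\notin J$.
So the family comes from $R_G^q$.

\emph{The signature formula.}
Let $d=2j\le2k$.
Apart from zero rows and columns, $\Cat(G)=K_{N,j}-A$, where $A_{JJ'}=1$ if $J\cup J'\in\calH$ and $A_{JJ'}=0$ otherwise.
Each $j$-subset lies in at most one $H$, so $A$ has operator norm at most one.
Since $N>2j$, the eigenvalues \eqref{eq:kneser} of $(-1)^jK_{N,j}$ are at least $1$ when $j-i$ is even, and at most $-2$ when $j-i$ is odd.
Hence $(-1)^j\Cat(G)$ has exactly
\[
\sum_{j-i\text{ odd}}\left(\binom Ni-\binom N{i-1}\right)
\]
negative eigenvalues.
By the claim and \eqref{eq:nu}, this number is $\nu(G)$.
\end{proof}

\subsection{Chow rings of fans}

Theorem \ref{thm:count} does not involve the derivatives $\partial_i^2F$.
It therefore applies to Chow rings of fans, whose generators need not be nef.
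We use the terminology of \cite{AHK}.

Let $\Sigma$ be a simplicial fan of pure dimension $r$.
Suppose that its real Chow ring $A^*$ has a degree map that is positive on the monomials of the maximal cones.
For each cone $\sigma$, including the origin, let $A^*_\sigma$ be the Chow ring of its star.
Assume that $A^*_\sigma$ satisfies Poincar\'e duality in dimension $r-\dim\sigma$.
Then $A_\sigma^*=A^*/\Ann(x_\sigma)$; see \cite[Section 7]{AHK}.
A strictly convex class $L\in A^1$ restricts in each $A_\sigma^*$ to a positive combination of the ray generators.

\begin{theorem}
In this setting, a strictly convex class $L$ satisfies the Hodge--Riemann relations at all degrees on every $A_\sigma^*$ if and only if, for every $\sigma$ of even codimension, the Poincar\'e pairing on the middle degree of $A^*_\sigma$ has signature $\sum_i(-1)^i\dim A_\sigma^i$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:middle}.
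For sufficiency, write $A^*_\sigma=R^*_F$, with one variable for each ray of the star.
The algebras of $\partial_iF$ and of the nonzero $\partial_i\partial_jF$ with $i\neq j$ are the rings $A^*_\tau$ of larger cones.
The ideal $\Ann(F)$ is generated by monomials and linear forms, so $\delta_q(F)=0$ for $q\le\deg F-2$ by Lemma \ref{lem:delta} (2).

We induct on $d=\deg F$, and then on the degree of the relation.
Degree zero follows from $[L^d]=\sum_ia_i[\partial_iL^{d-1}]>0$ for $d>0$.
The degrees below $d/2$ follow from Theorem \ref{thm:count}, and the middle degree follows from Lemma \ref{lem:middle}.
\end{proof}

Thus, for such fans, the Hodge--Riemann relations and the hard Lefschetz theorem follow from one signature computation for each star of even dimension.

\end{document}
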